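# Identifying Peer Influence under Arbitrary Latent Homophily from the Order of Events

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether peer influence can be separated from latent homophily when the times at which people adopt a behavior are recorded. Each person's hazard is the sum of an unobserved function of time and an unknown function of the adoption times of their peers. The unobserved functions may depend on one another and on the network in any way. Influence may be nonlinear, differ between people, and change with the time since each peer adopted. We prove that, if influence has an immediate component, the orders of nearly simultaneous adoptions along an induced path of four people identify that component. The immediate components then identify the whole influence function. In particular, when each person treats their peers symmetrically, all influence functions and intervention effects are identified on every connected network of diameter at least five. No model of network formation, covariate, instrument or genericity condition is needed. From a single cascade on a network of bounded degree, we estimate the effect of each additional adopting peer at rate $(\log N)^3/\sqrt N$ under time-invariant confounding, and at rate $N^{-1/5}$ under confounding of bounded variation. Here $N$ is the number of paths used. Examples show that neither the network condition nor immediacy can be dropped.

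## 1 Introduction

Studies in the social and health sciences often record a network together with the date on which each member does something, such as finishing a program, quitting a drug or falling ill. Connected people tend to act at similar times. They may be influencing one another. They may also have become connected because of unobserved traits that affect the outcome, or be exposed to the same unobserved events.

Shalizi and Thomas (2011) showed that these explanations are in general confounded. Nath, Warren and Paul (2022) met the problem in therapeutic communities, where they asked whether seeing a peer graduate helps a resident to graduate. Following McFowland and Shalizi (2023), they estimate latent positions from the network and adjust for them in an outcome model. Their guarantee needs a random dot product graph with growing degrees, and latent positions that carry all of the unmeasured confounding.

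Other solutions also restrict the confounder. It must be recoverable from the network (Auerbach, 2022; Hayes and Levin, 2026), have valid negative controls (Egami and Tchetgen Tchetgen, 2024), or be of limited strength (Clark, 2026). Ver Steeg and Galstyan (2013) allow arbitrary static traits and obtain tests and bounds from repeated actions. These restrictions are hard to defend when people choose their ties strategically and friends share shocks that change over time.

We develop an approach that does not attempt to recover the confounder. We keep the additive separation between latent traits and peer influence used by Nath, Warren and Paul, place it on the hazard scale, and leave both terms nonparametric. The approach uses exact event times and an immediate onset of influence, which the setting of Shalizi and Thomas does not provide. There are three main results.

1. Every immediate peer effect along an induced path of four residents is identified, in each direction and after every history (Theorem 1).
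2. These effects determine a resident's entire influence function, including all lags and all interactions between peers (Theorem 2). The effects of interventions follow (Corollary 1).
3. The dose-response curve can be estimated from one cascade on one sparse network, however it was formed (Theorem 3).

The idea is that evidence about a latent variable does not depend on the order in which it arrives, whereas causal effects can. For two people, the difference between the two orders gives one equation in two effects, and for symmetric peers it says nothing. Four people give enough equations. Either the order of the first pair acts as an instrument for the second pair, or its failure to do so certifies that a simple comparison is unconfounded.

Several earlier works use timing. Abbring and van den Berg (2003) read rapid succession as a sign of causation, and van den Berg and Drepper (2018) extend their model to mutual effects. Both assume mixed proportional hazards with time-invariant frailties. De Paula (2009) uses simultaneous exits. Cai, Loh and Crawford (2021) identify contagion nonparametrically in pairs whose external infection times are independent given measured covariates. For linear Hawkes processes, Jin and Huang (2025) and Jung and Lee (2026) treat latent drivers of specified forms.

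The closest work in spirit is that of Mossel and Sridhar (2026), who use closely spaced events to detect the edges of a linear Hawkes process with time-varying baselines. We do not claim the comparison of such events as new. Our contribution is the four-person argument and the point identification of nonlinear influence, with only one event per person. Our network condition parallels that of Bramoullé, Djebbari and Fortin (2009). They use people at distance three to remove a fixed effect common to the whole network from a linear model with exogenous covariates.

## 2 Methods

### 2.1 Data and statistical problem setup

There are $n$ residents, connected by an observed undirected network $A$ that is fixed at time zero. Write $\mathcal N_i$ for the set of peers of $i$. An *induced path* $1,2,3,4$ consists of four residents whose only ties among themselves are $12$, $23$ and $34$. All probabilities are conditional on $A$.

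We observe adoption times $T_i\in[0,\tau]\cup\{\infty\}$, where $\infty$ means no adoption during the study. A *history at time $t$* is a vector $x\in([0,t]\cup\{\infty\})^n$. Resident $i$ is *at risk* if $x_i=\infty$. The pairs $(t,x)$ form a compact set $\mathcal H$, with $\infty$ treated as an isolated point. We write $X(t)$ for the history of adoptions up to and including $t$, and $\varnothing$ for the empty history. The history $x\oplus(j,t)$ is $x$ with an adoption by $j$ at time $t$ added.

Let $\nu=(\nu_1,\dots,\nu_n)$ be unobserved random functions of time. Given $\nu$, adoptions occur one at a time, and a resident at risk has hazard

$$
\lambda_i(t,x)=\nu_i(t)+\psi_i(t,x). \tag{1}
$$

A *model* consists of the law of $\nu$ and the nonrandom *influence functions* $\psi_i$, subject to two conditions.

* **(A1)** Each $\psi_i$ is continuous on $\mathcal H$, depends on $x$ only through $(x_j)_{j\in\mathcal N_i}$, and satisfies $\psi_i(t,\varnothing)=0$.
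* **(A2)** The paths of $\nu$ are right-continuous, and $\lambda_-\le\lambda_i\le\lambda_+$ for some constants $0<\lambda_-\le\lambda_+<\infty$.

The law of $\nu$ given $A$ is otherwise unrestricted. This allows any form of homophily, any dependence among ties, and sudden shocks shared by any group of residents. Two models on the same network are *equivalent* if they give $T$ the same law. A tilde marks quantities of the second model.

The continuous-time counterpart of the model of Nath, Warren and Paul has $\nu_i$ linear in covariates and latent positions. Its influence function is $\psi_i=\rho\sum_jL_{ij}1\{x_j\le t\}$, where $L$ is the row-normalized matrix of tie weights.

### 2.2 The role model effect estimand

We read (1) as a structural equation, so intervening on other residents leaves $\nu_i$ and the function $\psi_i$ unchanged. The role model effect of $j$ on $i$ is

$$
\phi_{ij}(t)=\Pr\{T_i\le\tau\mid do(T_j=t)\}-\Pr\{T_i\le\tau\mid do(T_j=\infty)\}. \tag{2}
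$$

It includes effects that pass through other residents. We will reach it through the *immediate effect* of an at-risk resident $a$ on $b$,

$$
\delta_{ab}(t,x)=\psi_b\big(t,x\oplus(a,t)\big)-\psi_b(t,x),
$$

which is zero unless $a$ and $b$ are tied. We call a model

* *responsive* if $\delta_{ab}(t,x)\ne0$ for all ties and histories;
* *monotone* if $\delta_{ab}(t,x)\ge0$ for all ties and histories;
* *diminishing* if it is responsive and monotone, and $\delta_{ab}(t,x\oplus(c,t))\le\delta_{ab}(t,x)$ for every at-risk $c\ne a$.

Linear influence with $\rho>0$ is diminishing. Responsive models also allow synergy between peers and negative effects. The model without influence is monotone.

### 2.3 Identifying immediate effects

Consider adoptions by distinct residents $i_1,\dots,i_r$ at times $t_1\le\dots\le t_r\le s<\tau$. Let $x^a$ record the first $a$ of them, and let $x(u)$ record those made by time $u$. Define

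$$
p=\mathbb E\,\mathcal L_\nu,\qquad
\mathcal L_\nu=\prod_{a=1}^r\lambda_{i_a}(t_a,x^{a-1})\,
\exp\Big\{-\int_0^s\sum_{m:\,x_m(u)=\infty}\lambda_m(u,x(u))\,du\Big\}. \tag{3}
$$

For distinct times, $p$ is the density of the record observed up to $s$. For equal times, it is a limit of such densities and may depend on the order of the list.

**Lemma 1.** *Equivalent models have the same value of $p$ at every argument, including those with equal times.*

Fix $(t,x)$ with $t<\tau$, and list the adoptions in $x$ chronologically, breaking ties in a fixed way. Let $\pi$ be the law of $\nu$ reweighted by the likelihood $\mathcal L_\nu$ of this list, with $s=t$. For a word $w=w_1\cdots w_r$ of distinct at-risk residents, put

$$
\ell_w=\prod_{a=1}^r\lambda_{w_a}\big(t,\,x\oplus(w_1,t)\oplus\dots\oplus(w_{a-1},t)\big),
\qquad P(w)=\mathbb E_\pi\,\ell_w .
$$

Thus $P(w)$ is the rate at which the residents in $w$ adopt in quick succession, in that order. It is a ratio of two values of $p$, so it is observable.

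Suppress the argument $(t,x)$. Since $\ell_{ab}=\lambda_a(\lambda_b+\delta_{ab})$, the product of the two hazards cancels when the order is reversed:

$$
\ell_{ab}-\ell_{ba}=\delta_{ab}\,\ell_a-\delta_{ba}\,\ell_b. \tag{4}
$$

Now let $1,2,3,4$ be an induced path of at-risk residents. Set $\delta_{43}^+=\delta_{43}(t,x\oplus(2,t))$ and $\delta_{12}^+=\delta_{12}(t,x\oplus(3,t))$, and collect the unknowns in

$$
\theta=(\delta_{12},\delta_{21},\delta_{23},\delta_{32},\delta_{34},\delta_{43},\delta_{43}^+,\delta_{12}^+).
$$

Averaging (4) gives, for any two residents on the path,

$$
P(ab)-P(ba)=\delta_{ab}P(a)-\delta_{ba}P(b). \tag{5}
$$

Suppose $a$ and $b$ are tied, and a third resident $c$ on the path is not tied to $a$. After $a$ and $b$ adopt, the hazard of $c$ is $\lambda_c+\delta_{bc}$. Multiplying (4) by this hazard gives

$$
P(abc)-P(bac)=\delta_{ab}\{P(ac)+\delta_{bc}P(a)\}-\delta_{ba}P(bc). \tag{6}
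$$

Finally, apply (4) to the pair $3,4$ after a word $w$, and multiply by $\ell_w$. Resident $4$ is tied to neither $1$ nor $2$, and resident $3$ is not tied to $1$. Hence

$$
P(w34)-P(w43)=\delta_{34}P(w3)-\delta_{43}^+P(w4),\qquad w\in\{2,12,21\}. \tag{7}
$$

We call (5), (6), (7) and the mirror image of (7), in which $1\leftrightarrow4$ and $2\leftrightarrow3$, the *order equations*. They involve only $\theta$ and observable quantities.

**Theorem 1.** *Consider two equivalent models and an induced path that is at risk at $(t,x)$, with $t<\tau$. Suppose the first six coordinates of $\theta$ are nonzero. Then $\tilde\theta=\theta$ under any one of the following conditions:*

* *(a) $\tilde\delta_{12}\ne0$;*
* *(b) $\delta_{23}>0$, $\delta_{43}>0$, $\delta_{43}^+\le\delta_{43}$ and $\tilde\delta_{43}^+\ge0$;*
* *(c) $P(123)P(214)\ne P(213)P(124)$.*

Part (a) gives identification among responsive models, with no exceptional parameter values. Part (b) separates a diminishing model from all monotone competitors with different immediate effects, including every explanation by confounding alone. Part (c) is a condition on the data and places no restriction on the competitor.

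The reason for the theorem can be seen in (7), which gives three linear equations in two unknowns. If they have rank two, they determine $\delta_{34}$, and the other equations then determine the rest of $\theta$. If they have rank one, the order of $1$ and $2$ carries no information about the relative hazards of $3$ and $4$. By (4), an adoption by $1$ and an adoption by $2$ then carry the same information about those relative hazards. Resident $1$ is therefore a valid negative control for resident $2$, and this determines $\delta_{23}$.

### 2.4 Identifying the whole influence function

Identity (4) holds for every value of $\nu$. It therefore also constrains everything that happens after the two adoptions, and this reveals influence at positive lags.

**Theorem 2.** *Consider two equivalent models. Suppose that both are responsive, or that the first is diminishing and the second is monotone. Then $\tilde\psi_i=\psi_i$ on all of $\mathcal H$ for each resident $i$ who satisfies one of the following conditions.*

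* *(i) For every $j\in\mathcal N_i$ there is an induced path $i,j,k,l$.*
* *(ii) Some induced path starts at $i$, and $\psi_i$ and $\tilde\psi_i$ are symmetric in $(x_j)_{j\in\mathcal N_i}$.*
* *(iii) Some induced path starts at $i$, and $\psi_i$ and $\tilde\psi_i$ have the form $\sum_{j\in\mathcal N_i}L_{ij}\,\rho_i(t,x_j)1\{x_j\le t\}$, with known weights $L_{ij}>0$ and an unknown kernel $\rho_i$.*

The network conditions are local. A shortest path is induced, so in (ii) and (iii) it is enough that someone lies at distance three from $i$. This holds for every resident of a connected network of diameter at least five. Triangles, hubs and residents with a single peer are all allowed.

The substantive assumptions, and the ways in which they can fail, are as follows.

1. **Additivity.** Latent variables shift the hazard but do not modify the peer effect. Unobserved differences in susceptibility violate this and can imitate nonlinear contagion (Hébert-Dufresne et al., 2026).
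2. **Observed ties.** Only peers exert direct influence. An unrecorded tie within a path invalidates its order equations.
3. **Immediacy.** Some of the effect of each adoption begins at once. Pure delays and hard thresholds are excluded.
4. **Exact times.** The record must show the order of nearby events. Outcomes logged in batches do not meet this requirement.

### 2.5 Estimation from one network

With only one cascade, residents must share parameters. Suppose all degrees are at most $d$ and

$$
\psi_i(t,x)=f(z_i,r_i(x)).
$$

Here $r_i(x)$ counts the peers of $i$ who have adopted, and $f$ is unknown. The observed label $z_i$ takes finitely many values and may include degree, gender or race. We condition on $\nu$, so the latent functions are now arbitrary and fixed.

Choose a *profile*, meaning a label and a count for each of the four positions on a path. Let $\Gamma$ be the set of ordered induced paths that have these labels and for which some set of adopters off the path produces these counts. Put $N=|\Gamma|$ and assume $N\ge2$. Let $H_\gamma(t)$ indicate that, just before $t$, the residents of $\gamma$ are at risk and have these counts. The vector $\theta$ is the same whenever $H_\gamma(t)=1$.

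For an integer $J\ge0$, let $K$ be the polynomial of degree at most $J$ such that $\int_0^1Kg=g(0)$ for all polynomials $g$ of degree at most $J$. Expanding in Legendre polynomials gives $\int_0^1K^2=(J+1)^2$. Set $K_h(u)=h^{-1}K(u/h)1\{0<u\le h\}$ and

$$
\hat P(w)=\frac1N\sum_{\gamma\in\Gamma}1\{T_{w_1}\le\tau/2\}\,H_\gamma(T_{w_1})\prod_{a=2}^{r}K_h(T_{w_a}-T_{w_{a-1}}). \tag{8}
$$

The letters of $w$ refer to positions on $\gamma$, and a term that involves an infinite time is zero. For $0<\kappa\le1$, define

$$
\Theta_1=\{\theta:\ \|\theta\|_\infty\le1/\kappa,\ |\theta_k|\ge\kappa\text{ for }k\le6\},
$$

$$
\Theta_2=\{0\}\cup\{\theta\in\Theta_1:\ \theta\ge0,\ \delta_{43}^+\le\delta_{43}\}.
$$

Let $\Theta$ be either set. The estimator $\hat\theta$ minimizes over $\Theta$ the largest absolute residual of the order equations, with $\hat P$ in place of $P$.

**Theorem 3.** *Suppose $\theta\in\Theta$, and let $h_0=\min\{1,\ \tau/6,\ 1/(12e\lambda_+(d+1))\}$.*

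* *(a) If every $\nu_i$ is constant in time, take $h=h_0$ and $J=\lceil\log_2N\rceil$. Then*
$$\mathbb E\|\hat\theta-\theta\|_\infty\le C(\log N)^3/\sqrt N.$$
* *(b) If every $\nu_i$ has total variation at most $B$, take $h=h_0N^{-1/5}$ and $J=0$. Then*
$$\mathbb E\|\hat\theta-\theta\|_\infty\le CN^{-1/5}.$$

*The constant $C$ depends only on $d,\tau,\lambda_-,\lambda_+,\kappa$ and, in (b), on $B$.*

If the first position has label $z$ and count $r$, then $\delta_{21}=f(z,r+1)-f(z,r)$. Suppose a fixed fraction of residents have label $z$, have more than $r$ peers, and start an induced path. There are finitely many profiles, so one with this first position has $N$ of order $n$. Under time-invariant homophily, each step of the dose-response curve is then estimated within a logarithmic factor of the parametric rate. With $\Theta=\Theta_2$, rejecting when $\hat\theta\ne0$ gives a uniformly consistent test of no influence.

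## 3 Examples

### 3.1 What the fourth resident adds

Attach an independent uniform sign $\xi_e$ to each tie of a path. Let $\nu_a=1+\sqrt v\sum_{e\ni a}\xi_e$ with $0\le v<1/4$, and let each adopting peer add $\rho>0$ to the hazard. Thus $v$ measures confounding and $\rho$ measures influence. At time zero,

$$
\begin{aligned}
P(12)-P(21)&=0,\\
P(12)-P(13)&=\rho+v,\\
P(123)-P(213)&=-\rho v,\\
P(1234)-P(1243)-P(2134)+P(2143)&=-\rho^2v.
\end{aligned}
$$

The pair contrasts give the sum of influence and confounding. The triple contrast gives their product, but does not say which is which. The last contrast breaks the symmetry when $v>0$. When $v=0$, the vanishing product and responsiveness show that the whole sum is influence.

### 3.2 When influence cannot be identified

**Proposition 1.**

* *(a) On every complete network with $n\ge2$, there are equivalent responsive models with different immediate effects.*
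* *(b) On every network of maximum degree $d\ge1$, the model with $\nu_i\equiv1$ and $\psi_i=\epsilon\sum_{j\in\mathcal N_i}(t-x_j)_+$, where $0<\epsilon<1/(d\tau)$, is equivalent to a model without influence.*
* *(c) The same holds for the model with $\nu_i\equiv1$ and $\psi_i=q^{r_i(x)}-1$, for any $q>1$.*

Part (a) is a version of the classical equivalence of true and apparent contagion (Feller, 1943). Part (b) shows that immediacy cannot be dropped. Part (c) shows that a responsive model with exactly tuned synergy can be imitated by confounding. Some condition such as (b) or (c) of Theorem 1 is therefore needed to exclude the null model.

## 4 Discussion

### 4.1 Counterfactual analysis

Consider an intervention that fixes the adoption times of some residents. It may also replace $\psi$ by specified bounded functions $\psi'$, provided it leaves $\nu$ unchanged and keeps the hazards nonnegative. Seeding, blocking a tie and assigning a successful buddy can all be written in this way.

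**Corollary 1.** *Under the hypotheses of Theorem 2, suppose every resident satisfies (i), (ii) or (iii). Then the two models give the same law of $T$ under every such intervention. In particular, all role model effects (2) are identified.*

### 4.2 Takeaways and open questions

Precise timestamps and a reliable record of absent ties can take the place of a model for how ties form. This suggests recording both when a study is designed.

We have not characterized the networks between cliques and those covered by Theorem 2, and we do not claim that the rate in Theorem 3(b) is optimal. The estimator relies on runs of four adoptions, so it is suited to large networks, and we have not studied its finite-sample behavior. An application to therapeutic communities would also need to accommodate staggered entry and dropout.

## Appendix: Proofs

### Proof of Lemma 1

For each $s$, the two versions of $p$ are densities of the same measure. They therefore agree for almost all $t_1<\dots<t_r<s$. Any argument of (3) is a limit of arguments at which they agree, with every coordinate, including $s$, approaching from the right. Along such a sequence, $\mathcal L_\nu$ converges by the continuity of $\psi$ and the right-continuity of $\nu$. Bounded convergence completes the proof. ∎

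### Proof of Theorem 1

We prove a quantitative statement that will also be used for Theorem 3. By Lemma 1, both $\theta$ and $\tilde\theta$ solve the same order equations. Theorem 1 is therefore the case $\varepsilon=0$ of the following lemma, with $\kappa$ small enough.

**Lemma 2.** *Suppose all $P(w)$ lie in $[\kappa,1/\kappa]$. Let $\theta\in\Theta_1$ and $\|\tilde\theta\|_\infty\le1/\kappa$, and suppose both vectors satisfy the order equations with residuals at most $\varepsilon$. Assume one of the following:*

* *(a) $|\tilde\delta_{12}|\ge\kappa$;*
* *(b) condition (b) of Theorem 1;*
* *(c) $|P(123)P(214)-P(213)P(124)|\ge\kappa$.*

*Then $\|\tilde\theta-\theta\|_\infty\le C\varepsilon$, where $C$ depends only on $\kappa$.*

*Proof.* All constants depend only on $\kappa$. Put $\Delta=\tilde\theta-\theta$, with $\Delta_{ab}=0$ for untied pairs. Subtracting the two sets of equations gives

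$$
\Delta_{ab}P(a)-\Delta_{ba}P(b)=O(\varepsilon), \tag{9}
$$

$$
\Delta_{ab}\{P(ac)+\delta_{bc}P(a)\}+\tilde\delta_{ab}\Delta_{bc}P(a)-\Delta_{ba}P(bc)=O(\varepsilon), \tag{10}
$$

$$
\Delta_{34}P(w3)-\Delta_{43}^+P(w4)=O(\varepsilon),\qquad w\in\{2,12,21\}. \tag{11}
$$

Let $D$ be the largest absolute value among the first six coordinates of $\Delta$. By (11) and its mirror image, $\|\Delta\|_\infty\le C(D+\varepsilon)$. It remains to show that $D\le C\varepsilon$.

*Step 1: the six discrepancies are comparable.* By (9), $|\Delta_{ba}|\le C(|\Delta_{ab}|+\varepsilon)$. Substitute $\tilde\delta_{ab}=\delta_{ab}+\Delta_{ab}$ in (10). Since $|\delta_{ab}|\ge\kappa$ and $\Delta_{bc}$ is bounded, we get $|\Delta_{bc}|\le C(|\Delta_{ab}|+\varepsilon)$. Using $abc=123,321,234,432$, we conclude that

$$
D\le C(|\Delta_{ab}|+\varepsilon)\quad\text{for each of the six directed ties }ab.
$$

Suppose that $D>0$ and that $\eta=\varepsilon/D$ is at most a small constant $\eta_0$. Then each of the six $|\Delta_{ab}|$ is at least a constant multiple of $D$. We will derive a contradiction. Write $u\approx v$ for $|u-v|\le C\eta$, and note that $\varepsilon\le C\eta$.

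*Step 2: consequences of a discrepancy.* Let $h(c\mid a)=P(ac)/P(a)$. Dividing (10) by $\Delta_{ab}P(a)$ and using (9) gives

$$
h(c\mid a)+\delta_{bc}-h(c\mid b)\approx-\tilde\delta_{ab}\,\Delta_{bc}/\Delta_{ab}. \tag{12}
$$

For $abc=124$ and $abc=431$, this reads

$$
h(4\mid1)\approx h(4\mid2),\qquad h(1\mid4)\approx h(1\mid3). \tag{13}
$$

The ratio $\beta=\Delta_{43}^+/\Delta_{34}$ is bounded, and (11) gives

$$
P(w3)\approx\beta P(w4),\qquad w\in\{2,12,21\}. \tag{14}
$$

Hence $P(123)P(214)\approx P(213)P(124)$. This contradicts (c) when $\eta_0$ is small.

*Step 3: the competitor's end effects vanish.* Subtract the case $w=21$ of (14) from the case $w=12$, and apply (6) with $\theta$ to both sides:

$$
\delta_{12}\{P(13)+\delta_{23}P(1)\}-\delta_{21}P(23)\approx\beta\{\delta_{12}P(14)-\delta_{21}P(24)\}.
$$

The terms containing $\delta_{21}$ cancel by the case $w=2$. Dividing by $\delta_{12}$ gives

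$$
P(13)+\delta_{23}P(1)\approx\beta P(14). \tag{15}
$$

By (15), (13) and (14), in that order,

$$
h(3\mid1)+\delta_{23}\approx\beta h(4\mid1)\approx\beta h(4\mid2)\approx h(3\mid2).
$$

Now use (12) with $abc=123$. Since $|\Delta_{23}/\Delta_{12}|$ is bounded below, $\tilde\delta_{12}\approx0$. This contradicts (a). The mirror argument gives $\tilde\delta_{43}\approx0$.

*Step 4: the competitor has a negative effect.* For untied pairs, (5) gives $P(41)\approx P(14)$ and $P(31)\approx P(13)$. The second relation in (13) therefore yields $P(4)/P(3)\approx P(14)/P(13)$. By (9) and $\tilde\delta_{43}\approx0$,

$$
\Delta_{34}\approx-\delta_{43}P(14)/P(13).
$$

Multiplying by $\beta$ and using (15), we obtain

$$
\tilde\delta_{43}^+=\delta_{43}^++\beta\Delta_{34}\approx(\delta_{43}^+-\delta_{43})-\delta_{43}\delta_{23}\frac{P(1)}{P(13)}.
$$

Under (b), the left side is nonnegative and the right side is at most $-\kappa^4$. This is again a contradiction.

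In every case, either $D=0$ or $\varepsilon/D>\eta_0$. Hence $D\le\varepsilon/\eta_0$. ∎

### Proof of Theorem 2

Fix $i$ and put $\chi=\tilde\psi_i-\psi_i$. For $t\le s<\tau$, a history $x$ at time $t$, and an at-risk peer $j$ of $i$, define

$$
g_s(t,x,j)=\chi\big(s,x\oplus(j,t)\big)-\chi(s,x).
$$

Also define

$$
G_s(t)=\sup_{x,j}|g_s(t,x,j)|,\qquad D(s)=\sup_x|\chi(s,x)|.
$$

These functions are bounded and measurable by (A1). The constants below do not depend on $s$, $t$ or $x$.

*Step 1: an observable contrast that removes $\nu$.* Let $i,j,k,l$ be an induced path. Since $g_s(t,x,j)$ depends on $x$ only through the peers of $i$, we may assume that only residents in $\mathcal N_i\setminus\{j\}$ have adopted in $x$. The path is then at risk. By Theorem 1, the two models share $\delta_{jk}$ and $\delta_{kj}$ at $(t,x)$. By continuity and compactness, $|\delta_{kj}|$ is bounded away from zero.

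For $w\in\{k,j,kj,jk\}$, define a finite measure $Q_w$ as follows. Draw $\nu$ from $\ell_w\,d\pi$, add the adoptions in $w$ to $x$ at time $t$, and run the process forward from $t$. The density of the resulting continuation is a ratio of two values of $p$. By Lemma 1, it is the same in both models. Put

$$
R=Q_{kj}-Q_{jk}-\delta_{kj}Q_k+\delta_{jk}Q_j,
$$

and write $R[\,\cdot\,]$ for integration against this signed measure. Its marginal on continuations is the same in both models. By (4), its marginal on $\nu$ is zero in each model.

*Step 2: reweighted survival.* We use the exponential weight familiar from structural cumulative survival models (Martinussen et al., 2017). Let

$$
Z(s)=1\{T_i>s\}\exp\Big\{\int_t^s\psi_i(u,X(u))\,du\Big\},
$$

and define $\tilde Z$ in the same way from $\tilde\psi_i$. Work in the first model, given $\nu$ and any starting history in which $i$ is at risk. The process $W(s)=Z(s)\exp\{\int_t^s\nu_i\}$ is the stochastic exponential of minus the compensated counting process of $i$. It is a bounded martingale with mean one.

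The conditional mean of $Z(s)$ is thus $\exp\{-\int_t^s\nu_i\}$, whatever the word $w$. By Step 1,

$$
R[Z(s)]=0,\qquad R[Z(s)\nu_i(s)]=0. \tag{16}
$$

The same argument in the second model gives $R[\tilde Z(s)]=0$. This identity concerns only the continuation, so it also holds in the first model.

In the first model, $\tilde Z(s)=W(s)\exp\{\int_t^s(\chi_u-\nu_i(u))\,du\}$, where $\chi_u=\chi(u,X(u))$. Integration by parts gives

$$
0=R[\tilde Z(s)]=\int_t^sR\big[\tilde Z(u)\{\chi_u-\nu_i(u)\}\big]\,du .
$$

The integrand is right-continuous, so it vanishes for every $u\in[t,\tau)$. Combining this with (16),

$$
R\big[Z(s)\{\chi_s-\chi(s,x)\}\big]=R\big[\{Z(s)-\tilde Z(s)\}\{\chi_s-\nu_i(s)\}\big]. \tag{17}
$$

Since $|Z(s)-\tilde Z(s)|\le C\int_0^sD(u)\,du$, the right side of (17) is at most $C\int_0^sD(u)\,du$ in absolute value.

*Step 3: isolating one increment.* The difference $\chi_s-\chi(s,x)$ telescopes over the adoptions by peers of $i$ that are added to $x$. An adoption by $k$ contributes nothing, because $k\notin\mathcal N_i$. Under $Q_w$, the difference equals

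$$
1\{j\in w\}\,g_s(t,x,j)+\sum_{m\in\mathcal N_i:\ t<T_m\le s}g_s\big(T_m,X(T_m-),m\big).
$$

Hazards are bounded, so the sum contributes at most $C\int_t^sG_s(v)\,dv$ in absolute value to the left side of (17). By (16), the coefficient of $g_s(t,x,j)$ there is

$$
(Q_{kj}-Q_{jk}+\delta_{jk}Q_j)[Z(s)]=\delta_{kj}\,Q_k[Z(s)].
$$

Moreover, $Q_k[Z(s)]\ge\lambda_-e^{-\lambda_+\tau}$. It follows that

$$
|g_s(t,x,j)|\le C\int_t^sG_s(v)\,dv+C\int_0^sD(u)\,du. \tag{18}
$$

*Step 4: two applications of Gronwall's inequality.* The left side of (18) may be replaced by $G_s(t)$, after changing $C$:

* Under (i), inequality (18) holds for every peer $j$.
* Under (ii), exchanging the labels of $m$ and $j$ turns an increment for any peer $m$ into an increment for $j$.
* Under (iii), $g_s(t,x,m)=(L_{im}/L_{ij})\,g_s(t,\varnothing,j)$.

Gronwall's inequality, applied backward in $t$ from $s$, now gives $G_s(t)\le C\int_0^sD(u)\,du$ for all $t\le s$. Since $\chi(s,\varnothing)=0$, every $\chi(s,x)$ is a sum of at most $|\mathcal N_i|$ increments, taken in chronological order. Therefore $D(s)\le C\int_0^sD(u)\,du$. A second application of Gronwall's inequality gives $D=0$ on $[0,\tau)$, and continuity extends this to $\tau$. ∎

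### Proof of Theorem 3

We use the graphical construction of particle systems (Liggett, 1985). Give each resident an independent Poisson clock of rate $\lambda_+$, with marks uniform on $[0,\lambda_+]$. A resident at risk adopts at a ring whose mark is at most their current hazard. Let $\bar\gamma$ consist of the path $\gamma$ and all peers of its members.

*Step 1: reduction to estimating $P$.* On the event $H_\gamma(t)=1$, the product $\ell_w$ for $\gamma$ is a nonrandom number $\ell_{\gamma,w}(t)$. In this proof, define

$$
P(w)=\frac1N\sum_{\gamma\in\Gamma}\int_0^{\tau/2}\mathbb E[H_\gamma(t)]\,\ell_{\gamma,w}(t)\,dt .
$$

The order equations are linear in $P$, so $\theta$ satisfies them exactly.

Choose a set of adopters in $\bar\gamma\setminus\gamma$ that produces the profile. With probability bounded below, each of them has a ring with mark at most $\lambda_-$ before $\tau/4$, while the other clocks in $\bar\gamma$ never ring. Thus $\mathbb EH_\gamma(t)$ is bounded below on $[\tau/4,\tau/2]$. Every $P(w)$ therefore lies between two positive constants.

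By the definition of $\hat\theta$, its residuals at $P$ are at most $C\max_w|\hat P(w)-P(w)|$. For $\Theta_1$, apply Lemma 2(a), with a smaller $\kappa$ if necessary. For $\Theta_2$, either $\theta=\hat\theta=0$, or Lemma 2(b) applies with a nonzero one of the two as its first vector. In both cases,

$$
\|\hat\theta-\theta\|_\infty\le C\max_w|\hat P(w)-P(w)|. \tag{19}
$$

*Step 2: variance.* Fix a word $w$ of length $r\le4$, and let $F_\gamma$ be the summand in (8). Let $F_\gamma^{(k)}$ be its value when all clocks at distance greater than $k$ from $\gamma$ are deleted. Put $F_\gamma^{(-1)}=0$.

Let $\bar F_\gamma$ be the sum of $\prod_{a\ge2}|K_h(v_a-v_{a-1})|$ over all choices of one ring time $v_a\le\tau$ for each resident $w_a$. It dominates every $|F_\gamma^{(k)}|$ and depends only on the clocks of $\gamma$. Given the numbers of rings, their times are independent and uniform. The Cauchy–Schwarz inequality then gives

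$$
\mathbb E\bar F_\gamma^2\le C\|K_h\|_2^{2(r-1)}\le C(J+1)^6h^{-3}.
$$

Suppose $k\ge2$ and $F_\gamma^{(k)}\ne F_\gamma^{(k-1)}$. Then the two truncated processes disagree somewhere in $\bar\gamma$. A resident at distance less than $k$ can first disagree only at a ring of their own clock, and only after a peer has disagreed. Tracing back gives a self-avoiding path that starts at distance $k$ and has rings at increasing times. Its first $k$ residents lie outside $\gamma$.

The event that such a path of $k$ residents exists is independent of $\bar F_\gamma$. By a union bound, its probability is at most $4(d^2\lambda_+\tau)^k/k!$. Hence, for all $k\ge0$,

$$
\mathbb E\big(F_\gamma^{(k)}-F_\gamma^{(k-1)}\big)^2\le\frac{C^{k+1}}{k!}(J+1)^6h^{-3}.
$$

Each such difference is independent of the corresponding difference for all but $Cd^{2k}$ other paths. Sum over $\gamma$, and then add the standard deviations over $k$. The series converges, and

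$$
\operatorname{sd}\{\hat P(w)\}\le C(J+1)^3(Nh^3)^{-1/2}. \tag{20}
$$

*Step 3: bias in case (b).* Write

$$
\mathbb EF_\gamma=\int_0^{\tau/2}\!\int I_\gamma(t,u)\prod_{a=2}^rK_h(u_a)\,du\,dt .
$$

Here $I_\gamma(t,u)$ is the joint density, weighted by $H_\gamma(t)$, of adoptions by the residents $w_a$ at times $t_a=t+u_2+\dots+u_a$.

By the Mecke formula, $I_\gamma$ is computed by inserting rings at those times. With probability $1-O(h)$, no other ring occurs in $\bar\gamma$ during $[t,t+3h]$, independently of the past. Thus

$$
\big|I_\gamma(t,u)-\mathbb E[H_\gamma(t)]\,\ell_{\gamma,w}(t)\big|\le Ch+C\sum_a|\nu_{w_a}(t_a)-\nu_{w_a}(t)|.
$$

Each term of the last sum has integral over $t$ at most $3hB$. With $J=0$, the bias is $O(h)$. Together with (19) and (20), this proves (b).

*Step 4: bias in case (a).* The set $S$ of adopters is now a time-homogeneous Markov chain. Define its generator $\mathcal G$ and the operators $\mathcal B_i$ by

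$$
\mathcal Gg(S)=\sum_{i\notin S}\lambda_i(S)\{g(S\cup i)-g(S)\},\qquad
\mathcal B_ig(S)=1\{i\notin S\}\,\lambda_i(S)\,g(S\cup i).
$$

By the Markov property,

$$
I_\gamma(t,u)=\mathbb E\big[H_\gamma(t)\,\big(\mathcal B_{w_1}e^{u_2\mathcal G}\mathcal B_{w_2}\cdots e^{u_r\mathcal G}\mathcal B_{w_r}1\big)(S_{t-})\big].
$$

Suppose $g$ depends on $b$ residents. Then $\mathcal Gg$ is a sum of at most $b$ functions, each bounded by $2\lambda_+\|g\|_\infty$ and each depending on at most $b+d$ residents. The function $\mathcal B_ig$ depends on at most $b+d+1$ residents.

Expand the exponentials. For $u\in[0,h]^{r-1}$, the terms of total degree $k$ in $u$ are together bounded by

$$
\lambda_+^r\,\frac{\{2\lambda_+(d+1)(k+4)\}^k(3h)^k}{k!}
\le\lambda_+^re^4\{6e\lambda_+(d+1)h\}^k\le C2^{-k}.
$$

So $I_\gamma(t,\cdot)$ is within $C2^{-J}$ of a polynomial of degree $J$ whose constant term is $\mathbb E[H_\gamma(t)]\,\ell_{\gamma,w}(t)$. Integration against the kernels returns that constant term, and $\|K_h\|_1\le J+1$. The bias is therefore at most $C(J+1)^32^{-J}$. Together with (19) and (20), this proves (a). ∎

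### Proof of Proposition 1

*(a)* Let $\nu_i\equiv U$ for all $i$, with $U$ uniform on $[1,2]$. Let $\psi_i=\rho\,r_i(x)$ with $\rho>0$. After a history with $r$ adoptions, the posterior density of $U$ is proportional to

$$
\prod_{k=0}^{r-1}(U+\rho k)\,\exp\Big\{-U\sum_m(x_m\wedge t)\Big\}.
$$

Its mean $\mu(t,x)$ is continuous on $\mathcal H$, and the observed hazard of a resident at risk is $\mu(t,x)+\rho r$. An equivalent model is therefore given by

$$
\tilde\nu_i(t)=\mu(t,\varnothing),\qquad \tilde\psi_i(t,x)=\mu(t,x)-\mu(t,\varnothing)+\rho\,r_i(x),
$$

where $\mu$ is evaluated with $x_i=\infty$. This model satisfies (A1) because the network is complete. Its immediate effects are $\rho+\operatorname{Var}(U\mid t,x)/\{\mu(t,x)+\rho r\}$, which exceed $\rho$.

*(b) and (c).* Give $E=[0,\tau]\cup\{\infty\}$ Lebesgue measure together with a unit atom at $\infty$. Let $\mathcal A$ consist of the functions on $E^n$ of the form

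$$
\int\prod_ig_i(t_i,\omega)\,\sigma(d\omega).
$$

Here $\sigma$ is a finite signed measure, and the $g_i$ are measurable, bounded by one in absolute value, and right-continuous in $t_i$. Take as norm the infimum of the total variation $\|\sigma\|$. Then $\mathcal A$ is a Banach algebra, a version of the tensor algebra of Varopoulos (1967). Products are represented by product measures, and absolutely convergent sums by disjoint unions.

We claim that any density $p$ on $E^n$ with $\log p\in\mathcal A$ arises from a model without influence. For a large integer $k$, the function $p^{1/k}-1$ has a representation with $\|\sigma\|\le2^{-n}$. Construct random functions $u_i$ as follows.

* With probability $2^n\|\sigma\|$, draw $\omega$ from $|\sigma|/\|\sigma\|$. Draw signs $\xi_1,\dots,\xi_n$ uniformly, subject to their product being the sign of $\sigma$ at $\omega$. Set $u_i=1+\xi_ig_i(\cdot,\omega)/2$.
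* Otherwise, set $u_i=1$.

Every nonempty proper subproduct of the signs has mean zero, so $\mathbb E\prod_iu_i(t_i)=p^{1/k}$. Multiplying $k$ independent copies gives $p=\mathbb E\prod_ib_i(t_i)$ with $2^{-k}\le b_i\le2^k$. Hence $p$ is a mixture of product densities. Their hazards are $b_i(t)/\{\int_t^\tau b_i+b_i(\infty)\}$, which satisfy (A2). This proves the claim.

In both examples,

$$
\log p=\sum_i1\{t_i\le\tau\}\log\lambda_i(t_i)-\sum_i\int_0^\tau1\{t_i\ge u\}\lambda_i(u)\,du,
$$

where $\lambda_i(u)$ is computed from the adoptions strictly before $u$.

In (b), $\lambda_i(u)=1+\epsilon\sum_{j\in\mathcal N_i}\int_0^u1\{t_j<v\}\,dv$, so the second sum belongs to $\mathcal A$. For $t_i\le\tau$,

$$
\lambda_i(t_i)-1=\epsilon\sum_{j\in\mathcal N_i}\int_0^\tau1\{t_j<v\}1\{t_i\ge v\}\,dv.
$$

The right side has norm at most $\epsilon d\tau<1$. The logarithmic series then places the first sum in $\mathcal A$.

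In (c), $\lambda_i(u)=\prod_{j\in\mathcal N_i}[1+(q-1)1\{t_j<u\}]$, so the second sum belongs to $\mathcal A$. The first sum equals $(\log q)\sum_{\text{ties }\{i,j\}}1\{t_i\le\tau\}1\{t_j\le\tau\}$ almost everywhere, and this also belongs to $\mathcal A$. ∎

### Proof of Corollary 1

By Theorem 2, $\tilde\psi=\psi$. Take the martingales $W$ from its proof, one for each resident, started at time zero and stopped at times $s_i\le\tau$. They are bounded, have finite variation and have no common jumps. Their product is therefore a martingale, and

$$
\mathbb E\prod_i1\{T_i>s_i\}\exp\Big\{\int_0^{s_i}\psi_i(u,X(u))\,du\Big\}
=\mathbb E\prod_i\exp\Big\{-\int_0^{s_i}\nu_i(u)\,du\Big\}=:\Phi(s).
$$

The left side is the same in both models, so they share $\Phi$. They also share its mixed right derivatives in distinct coordinates, which exist by (A2) and bounded convergence.

Let $M$ be the set of residents whose times are not fixed by the intervention. The density of their adoption times is

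$$
\exp\Big\{-\sum_{i\in M}\int_0^{t_i\wedge\tau}\psi_i'\Big\}\;
\mathbb E\prod_{i\in M}\{\nu_i(t_i)+\psi_i'\}^{1\{t_i\le\tau\}}\exp\Big\{-\int_0^{t_i\wedge\tau}\nu_i\Big\},
$$

with $\psi_i'$ evaluated along the corresponding history. Expanding the product gives a linear combination of $\Phi$ and its mixed right derivatives. They are evaluated at $s_i=t_i\wedge\tau$ for $i\in M$, and at $s_i=0$ otherwise. The coefficients depend only on the intervention and the times, so the two models give the same density. ∎
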